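# On Point Visibility Graphs with Small Cliques and Large Chromatic Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the chromatic number of the visibility graph of $n$ points can be when the clique number is bounded. Pfender proved that it is unbounded for clique number six, using exponentially large point sets, and asked for smaller ones. We show that $k^{O(\log k)}$ points suffice to force $k$ colours with clique number six, and that polynomially many suffice with clique number seven. For a larger constant clique number, the chromatic number can reach $n^{1/2-\varepsilon}$, and in general it is NP-hard to approximate within this factor. We also construct a visibility graph with clique number four and chromatic number eight.

## 1. Introduction

Visibility graphs record which pairs among a collection of geometric objects have an unobstructed view of each other. They have been investigated for points, segments and polygons, both structurally and algorithmically; see the survey [6]. We deal with finite sets of points.

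Two distinct points of a finite set $P\subseteq\mathbb R^2$ *see* each other if the open segment between them contains no point of $P$. Otherwise they are *blocked*. The *visibility graph* of $P$ has vertex set $P$, and its edges are the pairs that see each other. We write $\chi(P)$ and $\omega(P)$ for its chromatic number and its clique number. A subgraph induced by a subset of $P$ always refers to this graph, so all points of $P$ may act as blockers.

Kára, Pór and Wood [7] characterized the point sets with $\chi(P)\le3$ and asked whether $\chi(P)$ is bounded by a function of $\omega(P)$. The corresponding statement for polygons is true, by Davies, Krawczyk, McCarty and Walczak [3]. For point sets it was refuted by Pfender [9], who obtained $\omega(P)=6$ with $\chi(P)$ arbitrarily large. Diwan and Roy [4] proved that $4$-colourability of $P$ can be decided in polynomial time, while $5$-colourability is NP-complete. They also found a set with $\omega(P)=4$ and $\chi(P)=6$, improving the value $5$ from [7]. More recently, Bonnet [2] proved the first open case of the big-line-big-clique conjecture of [7], and Sarkar [11] proved the whole conjecture: every large set with bounded clique number has many collinear points.

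Pfender's construction adds a copy of a triangle-free graph to the integer lattice. Its coordinates are exponentially large in the order of that graph, and so the number of points used to force $k$ colours is exponential in a power of $k$. He closed his paper by asking for smaller sets with $\chi(P)\ge k$ and clique number six. Such quantitative questions have been studied for other geometric graphs, for instance by Tomon [13]. For point visibility graphs of bounded clique number, we know of no earlier construction whose chromatic number is polynomial in the number of points.

In this paper we answer Pfender's question and show that polynomial growth does occur. In Section 2, we force $k$ colours by $k^{O(\log k)}$ points with clique number at most six, and by $O((k\log k)^{14})$ points with clique number at most seven. In Section 3, we embed any $N$-vertex graph in a visibility graph on $O(N^{2+\varepsilon})$ points, raising its chromatic and clique numbers by at most a constant. The exponent $2$ cannot be lowered. This yields $n$-point sets of bounded clique number with chromatic number $n^{1/2-\varepsilon}$, and NP-hardness of approximation within the same factor. In Section 4, we raise the record of Diwan and Roy for clique number four from six colours to eight.

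## 2. Small point sets with clique number six or seven

In this section we use the framework of Pfender [9]. We combine a set $X$ of rational points with the integer points of a box, and let divisibility by primes decide which segments meet the lattice. The lattice itself is cheap to colour, by the following observation from [7].

**Lemma 2.1.** *Let $B$ be the set of all integer points of a rectangle, and let $P\supseteq B$ be finite. Then $B$ induces a $4$-colourable subgraph of the visibility graph of $P$.*

*Proof.* Colour the points by their coordinates modulo $2$. Two points of the same colour are blocked by their midpoint. ∎

### 2.1. Clique number six

Pfender spends one prime on each pair of vertices. We let one prime create a whole complete bipartite subgraph, and we choose a graph in which each vertex needs only $O(\log k)$ primes.

A *$c$-term* is a set of $c$ literals of distinct Boolean variables. Two terms *conflict* if one contains a variable and the other contains its negation. The *conflict graph* of a family of terms has the terms as vertices and the conflicting pairs as edges. We find a suitable family by the deletion method of Erdős [5].

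**Lemma 2.2.** *For every $c\ge2$ there is a family of $2^{O(c)}$ $c$-terms, over $2^{O(c)}$ variables, whose conflict graph is triangle-free and has chromatic number greater than $2^{c-2}$.*

*Proof.* Put $W=c^5 4^c$, $V=cW$ and $M=3V2^c$. Split $V$ variables into $c$ groups of size $W$. Form $M$ terms, each by choosing one of the $2W$ literals of every group, uniformly and independently.

A fixed truth assignment satisfies $M2^{-c}=3V$ terms in expectation. By the Chernoff bound, it satisfies at least $6V$ terms with probability at most $e^{-V}$. Since $2^Ve^{-V}<1/2$, with probability greater than $1/2$ every assignment satisfies fewer than $6V$ terms. Pairwise non-conflicting terms can be satisfied simultaneously. So in this event, all independent sets have size less than $6V$.

Consider three terms, and prescribe for each of their three pairs a group in which the pair conflicts. The three groups cannot all be equal, as there are no three pairwise opposite literals. For any other prescription, the three conflicts are independent events of probability $1/(2W)$ each. The expected number of triangles is therefore at most
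$$\frac{M^3}{6}\cdot\frac{c^3}{(2W)^3}=\frac{9}{48}M .$$
Hence there are at most $M/2$ triangles with probability greater than $1/2$.

Fix an outcome with both properties, and delete one term of each triangle. At least $M/2$ terms remain, and they need more than $M/(12V)=2^{c-2}$ colours. ∎

**Theorem 2.3.** *For every $k\ge2$ there is a set $P$ of $k^{O(\log k)}$ points in the plane with $\omega(P)\le6$ and $\chi(P)\ge k$.*

*Proof.* Apply Lemma 2.2 with $c=\lceil\log_2k\rceil+2$. Let $H$ be the conflict graph, and number its vertices $1,\dots,N$. Assign to the variables distinct odd primes greater than $N$. The largest of them, $p_{\max}$, can be taken to be $2^{O(c)}$.

Put $e_+=(1,0)$ and $e_-=(0,1)$. For a vertex $v\in\{1,\dots,N\}$, let
$$\theta_v=\sum \frac vp\,e_\sigma\ \in[0,c]^2 ,$$
where the sum runs over the literals of the term $v$, the number $p$ is the prime of the variable, and $\sigma$ is the sign of the literal. Let $g$ be the least power of two greater than $p_{\max}^{2c}$, and let $K=3cN^2$. Define
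$$x_v=g\big(\theta_v+K(v,v^2)\big),\qquad X=\{x_1,\dots,x_N\}.$$
Let $B$ be the set of integer points of the square $[0,\,g(c+KN^2)]^2$, which contains $X$. Put $P=X\cup B$. Then $|P|=2^{O(c^2)}=k^{O(\log k)}$. We show that $X$ induces $H$.

First, no three points of $X$ are collinear. The orientation determinant of three points $K(v,v^2)$ has absolute value at least $2K^2$. Adding the vectors $\theta_v$ changes it by at most $4cKN^2+2c^2<2K^2$.

Suppose that $u$ and $v$ conflict in a variable with prime $p$, which is positive in $u$ and negative in $v$. We compute modulo $p$ with rationals whose denominators are coprime to $p$. Then $px_u\equiv(gu,0)$ and $px_v\equiv(0,gv)$. So for every $z\in\mathbb Z^2$,
$$\det(px_u-pz,\;px_v-pz)\equiv g^2uv\not\equiv0\pmod p .$$
Thus the line through $x_u$ and $x_v$ contains no integer point, and these two points see each other.

Suppose that $u\ne v$ do not conflict. Let $p$ be a prime occurring in $\theta_u$ or $\theta_v$. Its contributions to $\theta_u$ and $\theta_v$ are $(j_u/p)e_\sigma$ and $(j_v/p)e_\sigma$ with the same $\sigma$. Here $j_u\in\{0,u\}$ and $j_v\in\{0,v\}$ are not both zero, so $j_u\not\equiv j_v\pmod p$. Hence the congruence
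$$(g-t)j_u+tj_v\equiv0\pmod p$$
has a solution $t$. At most $2c$ primes are involved. By the Chinese remainder theorem, their congruences have a common solution with $1\le t\le p_{\max}^{2c}<g$. For this $t$ we have $(g-t)\theta_u+t\theta_v\in\mathbb Z^2$. Therefore $\big((g-t)x_u+tx_v\big)/g$ is a point of $B$ which blocks $x_u$ and $x_v$.

It follows that $\chi(P)\ge\chi(H)\ge k$. A clique has at most two points in $X$ and, by Lemma 2.1, at most four in $B$. ∎

### 2.2. Clique number seven

With one more colour at our disposal, a single prime is enough. We keep the lattice away from all segments spanned by $X$, and give each non-edge its own blocker. The lattice then blocks these blockers from one another.

**Theorem 2.4.** *For every graph $H$ on $N\ge2$ vertices there are planar point sets $X\subseteq P$, with $|P|=O((N\log N)^7)$, such that $X$ induces $H$ and $P\setminus X$ induces a $5$-colourable graph.*

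*Proof.* Let $w_1<\dots<w_N$ be the first $N$ primes. Choose a prime $p$ with $w_N^2<p\le2w_N^2$, and put $g=p+1$. The products $w_iw_j$, $i<j$, are distinct modulo $p$. Represent the vertex $i$ by
$$x_i=\big(gw_i^2+\tfrac1p,\ gw_i\big).$$
These points form $X$. They lie on a parabola, so no three are collinear. In coordinates $(\xi,\eta)$, the line $\ell_{ij}$ through $x_i$ and $x_j$ has the equation
$$\xi=(w_i+w_j)\eta-gw_iw_j+\tfrac1p. \tag{1}$$
In particular, it contains no integer point.

The second coordinates of $x_i$ and $x_j$ differ by more than $p$. So for each non-edge $ij$ of $H$, we can choose a point $y_{ij}$ of the open segment $x_ix_j$ whose second coordinate is a multiple of $p$. Let $Y$ be the set of these points. By (1),
$$y_{ij}=\big(c_{ij}+\tfrac1p,\ pm_{ij}\big),\qquad c_{ij},m_{ij}\in\mathbb Z,\qquad c_{ij}\equiv-w_iw_j\pmod p .$$
The residue of $c_{ij}$ determines the pair $ij$. Hence, again by (1), the point $y_{ij}$ lies on no other line $\ell_{i'j'}$.

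Let $B$ be the set of integer points of $[0,gw_N^2+1]\times[0,gw_N]$, and put $P=X\cup Y\cup B$. Then $X$ induces $H$, and $|P|=O(w_N^7)=O((N\log N)^7)$.

Take two distinct points $y=(c+\frac1p,pm)$ and $y'=(c'+\frac1p,pm')$ of $Y$. Since $c\not\equiv c'\pmod p$, there is $t\in\{1,\dots,p-1\}$ with $1+t(c'-c)\equiv0\pmod p$. Then $y+\frac tp(y'-y)$ belongs to $B$ and blocks $y$ and $y'$. So $Y$ is independent, and Lemma 2.1 finishes the proof. ∎

By a theorem of Kim [8], there are triangle-free graphs with chromatic number at least $k$ on $O(k^2\log k)$ vertices. Using them as $H$ gives the following.

**Corollary 2.5.** *For every $k\ge2$ there is a set $P$ of $O((k\log k)^{14})$ points in the plane with $\omega(P)\le7$ and $\chi(P)\ge k$.*

## 3. Embedding a graph in almost quadratically many points

In this section we reduce the exponent $7$ of Theorem 2.4 to $2+\varepsilon$, at the price of a larger constant. Instead of adding blockers, we remove them. We start from a box in a lattice of higher dimension, and clear one line of sight for each edge. The task is to ensure that the removed points do not combine into any other long line of sight.

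**Theorem 3.1.** *For every $\varepsilon>0$ there is a constant $C$ with the following property. For every graph $H$ on $N\ge1$ vertices there are sets $X\subseteq P\subseteq\mathbb Z^2$, with $|P|\le CN^{2+\varepsilon}$, such that $X$ induces $H$ and $P\setminus X$ induces a $C$-colourable graph. In particular,*
$$\chi(H)\le\chi(P)\le\chi(H)+C\qquad\text{and}\qquad\omega(P)\le\omega(H)+C .$$
*For fixed $\varepsilon$, the set $P$ can be computed in polynomial time.*

*Proof.* Fix $d\ge2$ with $2(d+2)/(d-1)\le2+\varepsilon$. Put $h=2d+5$ and $r=2h^2+1$. For a positive integer $s$, let
$$Q=\mathbb Z^{d+1}\cap\big([0,rs]^d\times[0,rds^2]\big),\qquad \Sigma=\big\{\,r\,(z,|z|^2): z\in\{1,\dots,s\}^d\big\}\subseteq Q .$$
We have $|\Sigma|=s^d$ and $|Q|\le c_0s^{d+2}$, where $c_0$ depends only on $d$. Since $\Sigma$ lies on a strictly convex paraboloid, every line meets it in at most two points. Take the least $s$ with $s^{d-1}\ge N^2$ and $s>1+c_0^2r^h$. Then $|Q|=O(N^{2+\varepsilon})$.

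For each vertex $v$ of $H$, choose $x_v\in\Sigma$ uniformly and independently. The *segment* of a pair $\{u,v\}$ is the open segment $x_ux_v$. A *progression* is an arithmetic progression of $r-1$ distinct points of $Q$.

**Claim.** *There is an outcome in which the points $x_v$ are distinct, and no progression has its terms on the segments of $r-1$ distinct pairs, one term on each.*

Call a sequence of pairs $f_1,\dots,f_h$ *growing* if each $f_j$ has a vertex that belongs to none of the earlier pairs. Among any $r-1=2h^2$ distinct pairs, a growing sequence can be chosen greedily. Indeed, fewer than $h$ pairs cover fewer than $2h$ vertices, and these span fewer than $2h^2$ pairs.

It therefore suffices to avoid two kinds of bad events. Those of the first kind are the equalities $x_u=x_v$. Their probabilities sum to at most $N^2/s^d\le1/s$.

An event of the second kind is specified by a progression, by $h$ of its terms $a_1,\dots,a_h$, and by a growing sequence $f_1,\dots,f_h$. It says that $a_j$ lies on the segment of $f_j$ for every $j$. Expose the random points pair by pair, leaving a new vertex of $f_j$ until after the other one. Given the position $y$ of the other vertex, the event requires $y\ne a_j$, and the new point must be the second point of $\Sigma$ on the line through $y$ and $a_j$. This has conditional probability at most $s^{-d}$. So the event has probability at most $s^{-dh}$. The probabilities of all events of the second kind sum to at most
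$$|Q|^2r^hN^{2h}s^{-dh}\le c_0^2r^hs^{2d+4-h}=c_0^2r^h/s .$$
The total over both kinds is less than one, which proves the claim.

Fix such an outcome, and let $X'$ be the set of the points $x_v$. Obtain $P'$ from $Q$ by deleting all points that lie on the segments of edges of $H$. No three points of $\Sigma$ are collinear, so $X'\subseteq P'$. We define visibility in $P'\subseteq\mathbb R^{d+1}$ as in the plane. The two ends of every edge of $H$ see each other.

Conversely, suppose that $a,b\in P'$ see each other and are congruent modulo $r$ in every coordinate. The open segment $ab$ contains a progression, and all its terms have been deleted. By the claim, two of these terms lie on the segment of one edge $uv$. The open segments $ab$ and $x_ux_v$ then overlap on a common line. Both have their ends in $P'$ and contain no point of $P'$. Hence $\{a,b\}=\{x_u,x_v\}$.

All points of $X'$ are congruent modulo $r$, so $X'$ induces $H$. Moreover, the residues modulo $r$ properly colour $P'\setminus X'$ with $r^{d+1}$ colours.

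It remains to pass to the plane by a linear map $\pi:\mathbb R^{d+1}\to\mathbb R^2$. For each non-collinear triple in $Q$, the orientation determinant of its image is a nonzero quadratic polynomial in the entries of $\pi$. The product of these polynomials has degree at most $2|Q|^3$. So it is nonzero for some $\pi$ with entries in $\{0,\dots,2|Q|^3\}$. This map is injective on $Q$ and creates no new collinear triples there. Thus it preserves visibility, and we take $P=\pi(P')$ and $X=\pi(X')$.

Finally, there are polynomially many bad events. Each depends on at most $2h$ of the random points, and each point has polynomially many possible values. The method of conditional expectations therefore finds a good outcome in polynomial time. The map $\pi$ has a constant number of entries and is found by exhaustive search. ∎

The exponent is optimal, even if no condition is placed on $P\setminus X$.

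**Proposition 3.2.** *If every $N$-vertex graph is an induced subgraph of the visibility graph of at most $n$ points, then $n=\Omega(N^2/\log N)$.*

*Proof.* The visibility graph of $n$ labelled points is determined by the signs of $\det(a-b,c-b)$ and $(a-b)\cdot(c-b)$ over all triples $a,b,c$. These are $O(n^3)$ quadratic polynomials in $2n$ variables. By Warren's theorem [14], in the version allowing zero signs [10], $m$ quadratic polynomials in $l\le m$ variables have $(O(m/l))^l$ sign patterns. So there are $2^{O(n\log n)}$ labelled visibility graphs on at most $n$ points. Each of the $2^{\binom N2}$ labelled graphs is induced by the first $N$ points of one of them. Hence $N^2=O(n\log n)$. ∎

**Corollary 3.3.** *Let $0<\varepsilon<1/2$.*

1. *There is a constant $w$ such that, for infinitely many $n$, some $n$-point set $P$ has $\omega(P)\le w$ and $\chi(P)\ge n^{1/2-\varepsilon}$.*
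2. *It is NP-hard to approximate $\chi(P)$, for a given set $P\subseteq\mathbb Z^2$ of $n$ points, within a factor of $n^{1/2-\varepsilon}$.*

*Proof.* For fixed $q\ge3$, there are $K_q$-free graphs on $N$ vertices with independence number $O(N^{2/(q+1)}\log N)$, by Spencer [12]. For suitable $q$ and large $N$, their chromatic number is at least $N^{1-\varepsilon}$. Apply Theorem 3.1. The first statement follows because $(1-\varepsilon)/(2+\varepsilon)>1/2-\varepsilon$.

By Zuckerman [15], it is NP-hard to approximate the chromatic number of an $N$-vertex graph $H$ within $N^{1-\varepsilon}$. Theorem 3.1 gives $\chi(H)\le\chi(P)\le(C+1)\chi(H)$. An approximation of $\chi(P)$ within $n^{1/2-\varepsilon}$ thus approximates $\chi(H)$ within
$$(C+1)(CN^{2+\varepsilon})^{1/2-\varepsilon}=o(N^{1-\varepsilon}).$$
This proves the second statement. ∎

## 4. Eight colours with clique number four

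In this section we prove the following.

**Theorem 4.1.** *There is a finite set $P$, contained in four parallel lines, with $\omega(P)=4$ and $\chi(P)=8$.*

The example of Diwan and Roy [4] lies on three lines. The outer two carry a triangle-free $4$-chromatic graph, and the middle one supplies its blockers. We interleave two such graphs, one on the first and third line and one on the second and fourth. Each graph must now supply the blockers of the other, so every point that we add calls for further points. To keep the set finite, we use cut-and-project sets associated with the golden ratio (see [1] for background).

### 4.1. Cut-and-project sets

Let $\varphi=(1+\sqrt5)/2$, $\lambda=1/\varphi$ and $\Lambda=\mathbb Z[\varphi]$. Write $x^*$ for the algebraic conjugate of $x\in\Lambda$, so that $\varphi^*=-\lambda$ and $\lambda^*=-\varphi$. For $x\ne0$, the norm $|xx^*|$ is a positive integer. It never equals $2$, since $(i+j\varphi)(i+j\varphi)^*=i^2+ij-j^2$ is even only if $i$ and $j$ are both even. The positive elements of norm $1$ are the integer powers of $\varphi$.

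For $w\ge1.1$, let
$$\Sigma_w=\{x\in\Lambda\setminus2\Lambda:\ |x^*|\le w\}.$$
This set has finitely many elements in each bounded interval. Call $x\in\Sigma_w$ *high* if $x^*>w-0.58$, and *low* if $x^*<-w+0.58$.

**Lemma 4.2.** *Two consecutive elements of $\Sigma_w$ are neither both high nor both low.*

*Proof.* By the symmetry $x\mapsto-x$, it suffices to consider low elements $x<y$. Put $\delta=y-x$, so that $|\delta^*|<0.58$.

If $\delta<\varphi^3$, then $|\delta\delta^*|<3$. So $\delta$ is a power of $\varphi$, and necessarily $\delta=\varphi^2$. Then $\delta^*>0.38$, and hence $x^*<-w+0.2$. The numbers $x+1$ and $x+2$ lie between $x$ and $y$, and their conjugates lie in $[-w,w]$.

If $\delta\ge\varphi^3$, the same holds for $x+1$ and $x+\varphi^2$.

In both cases the two numbers differ by a unit. So one of them is outside $2\Lambda$, and it belongs to $\Sigma_w$. ∎

### 4.2. The construction

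Given finite sets $A,B,C,D\subseteq\mathbb R$, we represent their elements $a,b,c,d$ by the points
$$(a,0),\qquad(b/3,\,1/3),\qquad(c/2,\,1/2),\qquad(\varphi^4d,\,\varphi^2),$$
respectively. These points form $P$, and we identify them with the numbers they represent. Each of the four lines induces a path, and points on consecutive lines see each other. Intersecting the remaining segments with the lines they cross, we obtain:

- **(V1)** $a$ sees $c$ if and only if $a+c\notin B$;
- **(V2)** $b$ sees $d$ if and only if $\lambda b+d\notin C$;
- **(V3)** $a$ sees $d$ if and only if $\varphi^2(a+d)\notin B$ and $\varphi a+\varphi^2d\notin C$.

Choose $A=\{a_1<\dots<a_{11}\}$ and $D=\{d_1<\dots<d_{11}\}$ in $2\Lambda$ such that
$$(-1)^ha_h^*\in[0.28,\,0.3],\qquad(-1)^hd_h^*\in[0.4,\,0.42]\qquad(1\le h\le11).$$
This is possible because the conjugates of the elements of $2\Lambda$ are dense in $\mathbb R$, and adding $2\varphi^j$ with large $j$ makes a number large while hardly changing its conjugate. Let $\Delta$ be the largest absolute value of an element of $A\cup D$.

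Call a subset of $\{1,\dots,11\}$ *sparse* if it contains no two consecutive integers. Choose a sequence $S_1,\dots,S_K$ of sparse sets such that:

- $S_1=\emptyset$;
- consecutive sets of the sequence are disjoint;
- every ordered pair of disjoint sparse sets appears consecutively.

For instance, list all such pairs with an empty set before each.

For a large integer $j$, put $\rho=20K\varphi^j$ and $u_i=(24K+2i-1)\varphi^j$ for $1\le i\le K$. Then $u_i\in\Lambda\setminus2\Lambda$ and $1.2\rho<u_i<1.3\rho$. We take $j$ so large that
$$\Delta\le0.01\rho,\qquad|u_i^*|\le0.01,\qquad u_{i+1}-u_i>4\Delta .$$

Finally, let $B=B_-\cup B_0\cup B_+$ and $C=C_-\cup C_0\cup C_+$, where
$$\begin{aligned}
B_-&=\{-u_i:1\le i\le K\},& C_-&=\{-\lambda u_i+d_h: 1\le i\le K,\ h\notin S_i\},\\
B_0&=\Sigma_{1.1}\cap[-\rho,\,1.01\rho],& C_0&=\Sigma_{1.38}\cap[-0.65\rho,\,\rho],\\
B_+&=\{u_i+a_h: 1\le i\le K,\ h\notin S_i\},& C_+&=\{u_i:1\le i\le K\}.
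\end{aligned}$$
We have $B_+\subseteq(1.19\rho,1.31\rho)$ and $C_-\subseteq(-0.82\rho,-0.73\rho)$. So on each of the two middle lines, the three parts appear in the order $-,0,+$. Both $B$ and $C$ avoid $2\Lambda$.

**Lemma 4.3.** *The following statements hold.*

1. *A point of $C_0$ can see $a_h$ only if it is high and $h$ is even, or it is low and $h$ is odd.*
2. *A point of $B_0$ can see $d_h$ only if it is low and $h$ is even, or it is high and $h$ is odd.*
3. *No point of $C_-$ sees a point of $A$, and no point of $B_+$ sees a point of $D$.*
4. *The point $u_i\in C_+$ sees $a_h$ exactly when $h\in S_i$. The point $-u_i\in B_-$ sees $d_h$ exactly when $h\in S_i$.*

*Proof.* Let $c\in C_-\cup C_0$. The number $c+a_h$ lies in $[-\rho,1.01\rho]$ and outside $2\Lambda$. By (V1), $c$ can see $a_h$ only if $|c^*+a_h^*|>1.1$.

- If $c\in C_0$ and $h$ is even, then $c^*+a_h^*\ge-1.38+0.28=-1.1$. So visibility requires $c^*>0.8$, which means that $c$ is high. Odd $h$ is symmetric.
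- If $c\in C_-$, then $|c^*+a_h^*|\le0.01\varphi+0.42+0.3<1.1$, and the pair is blocked.

Let $b\in B_0\cup B_+$. The number $\lambda b+d_h$ lies in $[-0.65\rho,\rho]$ and outside $2\Lambda$. By (V2), $b$ can see $d_h$ only if $|d_h^*-\varphi b^*|>1.38$.

- If $b\in B_0$ and $h$ is even, then $d_h^*-\varphi b^*\ge0.4-1.1\varphi>-1.38$. So visibility requires $b^*<-0.96/\varphi<-0.52$, which means that $b$ is low. Odd $h$ is symmetric.
- If $b\in B_+$, then $|d_h^*-\varphi b^*|\le0.42+0.31\varphi<1.38$, and the pair is blocked.

This proves statements 1–3.

Since $u_{i+1}-u_i>4\Delta$, the sums $u_i+a_h$ over all $i$ and $h$ are distinct, and so are the sums $-\lambda u_i+d_h$. The former avoid $B_-\cup B_0$, and the latter avoid $C_0\cup C_+$. Statement 4 now follows from (V1) and (V2). ∎

*Proof of Theorem 4.1.* We first show that $A\cup C$ induces a triangle-free graph. A triangle would consist of two consecutive points of one line and a common neighbour on the other.

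Two consecutive points of $A$ have no common neighbour in $C$. This follows from Lemma 4.3, since the sets $S_i$ are sparse and no point is both high and low.

Now take two consecutive points of $C$. If both are in $C_0$, they have no common neighbour in $A$ by Lemmas 4.2 and 4.3. If both are in $C_+$, they have none because $S_i\cap S_{i+1}=\emptyset$. Otherwise, one of them belongs to $C_-$ or equals $u_1$, and that point has no neighbour in $A$ at all.

Next, suppose that $A\cup C$ is properly coloured with three colours. Two of the four edges $a_1a_2$, $a_4a_5$, $a_7a_8$, $a_{10}a_{11}$ receive the same unordered pair of colours. Write them as $a_ha_l$ and $a_{h'}a_{l'}$, where $a_h,a_{h'}$ have colour $1$ and $a_l,a_{l'}$ have colour $2$. The sets $\{h,l'\}$ and $\{l,h'\}$ are sparse and disjoint. So they equal $S_i$ and $S_{i+1}$ for some $i$. Each of $u_i$ and $u_{i+1}$ then sees the colours $1$ and $2$, and is forced to have colour $3$. These two points are adjacent, a contradiction.

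As $A\cup C$ is covered by two induced paths, its chromatic number is exactly $4$. The same arguments, with $D,B_0,B_-,B_+$ in the roles of $A,C_0,C_+,C_-$, show that $B\cup D$ is triangle-free and $4$-chromatic.

Finally, every point of $A\cup C$ sees every point of $B\cup D$. This is clear for consecutive lines. For $a\in A$ and $d\in D$, both numbers in (V3) belong to $2\Lambda$, which $B$ and $C$ avoid. The visibility graph is thus the complete join of two triangle-free $4$-chromatic graphs. Hence $\omega(P)=4$ and $\chi(P)=8$. ∎

Two colours suffice for each line, so eight is the largest chromatic number of any set contained in four lines.

## 5. Conclusions

We have answered Pfender's question by reducing the number of points that force $k$ colours with clique number six from exponential to $k^{O(\log k)}$. We did not obtain a polynomial bound for clique number six; our polynomial bound needs clique number seven.

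We have also determined the optimal exponent for embedding an arbitrary graph in a point visibility graph, and derived hardness of approximating the chromatic number. The optimality of that exponent does not limit constructions from special graphs. It remains to be decided whether an $n$-point set of bounded clique number can have chromatic number $n^{1/2+\delta}$ for some fixed $\delta>0$. Lastly, we have shown that clique number four allows chromatic number eight, and we do not know whether it allows nine.

## References

[1] M. Baake and U. Grimm, *Aperiodic Order, Vol. 1: A Mathematical Invitation*, Cambridge University Press, 2013.

[2] É. Bonnet, *Large finite point sets have 4 collinear points or a 6-clique*, arXiv:2608.19468, 2026.

[3] J. Davies, T. Krawczyk, R. McCarty and B. Walczak, *Colouring polygon visibility graphs and their generalizations*, arXiv:2103.07803, 2021.

[4] A. A. Diwan and B. Roy, *On colouring point visibility graphs*, arXiv:1610.00952, 2016.

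[5] P. Erdős, *Graph theory and probability*, Canad. J. Math., 11 (1959), pp. 34–38.

[6] S. K. Ghosh and P. P. Goswami, *Unsolved problems in visibility graphs of points, segments and polygons*, arXiv:1012.5187, 2010.

[7] J. Kára, A. Pór and D. R. Wood, *On the chromatic number of the visibility graph of a set of points in the plane*, Discrete Comput. Geom., 34 (2005), pp. 497–506.

[8] J. H. Kim, *The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$*, Random Structures Algorithms, 7 (1995), pp. 173–207.

[9] F. Pfender, *Visibility graphs of point sets in the plane*, Discrete Comput. Geom., 39 (2008), pp. 455–459; arXiv:math/0510467.

[10] R. Pollack and M.-F. Roy, *On the number of cells defined by a set of polynomials*, C. R. Acad. Sci. Paris Sér. I Math., 316 (1993), pp. 573–577.

[11] S. Sarkar, *The big-line-big-clique conjecture is true*, arXiv:2612.20478, 2026.

[12] J. Spencer, *Asymptotic lower bounds for Ramsey functions*, Discrete Math., 20 (1977), pp. 69–76.

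[13] I. Tomon, *Geometric triangle-free graphs of large chromatic number*, arXiv:2610.03517, 2026.

[14] H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc., 133 (1968), pp. 167–178.

[15] D. Zuckerman, *Linear degree extractors and the inapproximability of Max Clique and Chromatic Number*, Theory Comput., 3 (2007), pp. 103–128.
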